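\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\T}{{\mathsf T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Higher Moments Do Not Help Efficient\\ Robust Mean Estimation in $\ell_p$ for $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider estimation of a mean in $\ell_p^d$ when a fraction $\eta$ of the samples is contaminated. If the one-dimensional marginals have $q$ bounded moments, the optimal error is of order $\eta^{1-1/q}$, but the best dimension-free error known to be attainable in polynomial time is of order $\sqrt\eta$. We show that, under the randomized Exponential Time Hypothesis, this entire gap is unavoidable for every $p\in[1,2)$. For any fixed $\eta$ and $q$, no polynomial-time estimator attains the error $\sqrt\eta/15$, even if the even moments of every marginal, up to order $q$, are at most those of a standard Gaussian. It follows that the convex program that defines the empirical characteristic function estimator has no efficient approximate solver. It also follows that, for an explicit tractable norm, neither the robust rate nor the sub-Gaussian rate can be attained efficiently under two moments. The hard distributions are built from random Hermitian forms over finite fields. The Euclidean case $p=2$ remains open.
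\end{abstract}

\section{Introduction}

Let $X$ be a random vector with law $\mc P$ and mean $\mu_\star$ in a finite-dimensional real normed space $(\mathbb B,\norm\cdot)$, whose dual norm is $\norm\cdot_*$. We measure the tails of $X$ by the \emph{weak moments}
\[
\sigma_m=\sup_{\norm w_*\le1}\bigl(\E|w(X-\mu_\star)|^m\bigr)^{1/m},
\]
so that $\sigma_2^2$ is the operator norm of the covariance. The task is to estimate $\mu_\star$ from $n$ independent samples of a contaminated law
\begin{equation}\label{eq:huber}
\mc D=(1-\eta)\mc P+\eta\mc Q,
\end{equation}
where $\mc Q$ is arbitrary \cite{Hub64}. An adversary who may replace a fraction $2\eta$ of a large sample can simulate this model with high probability. Lower bounds for \eqref{eq:huber} therefore carry over to strong contamination.

The statistical side of this problem is understood. In every norm, polynomially many samples suffice for an error of order
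\begin{equation}\label{eq:optimal}
\sigma_q\,\eta^{1-1/q},
\end{equation}
and this order cannot be improved \cite{SCV18,Min18,OR23}. For $q=2$ and the $\ell_p$ norms with $1\le p\le2$, it is also attained in polynomial time \cite{SCV18}. For $q>2$, all known polynomial-time improvements on $\sqrt\eta$ either assume more than a moment bound or pay a factor that grows with the dimension.

The main question is whether bounded higher moments allow an \emph{efficient} estimator to beat $\sqrt\eta$. Hopkins and Li \cite{HL19} raised it for the Euclidean norm. They gave evidence for a negative answer, but their reduction to the estimation problem starts from a nonstandard variant of the small-set expansion problem. Bahmani \cite{Bah21} asked two related questions for general norms. Can his estimator, which is based on the empirical characteristic function, be computed at least approximately? And is efficient robust estimation possible in every tractable norm?

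We answer the main question negatively in $\ell_p$ for every $p<2$, and we deduce negative answers to both of Bahmani's questions. Our only assumption is the randomized \emph{Exponential Time Hypothesis} (ETH): for some $c_0>0$, no bounded-error randomized algorithm decides 3-SAT with $M$ clauses in time $O(2^{c_0M})$. By the sparsification lemma \cite{IPZ01}, this is equivalent to the usual formulation in terms of the number of variables.

\section{The Hard Instances and Their Consequences}

A hard instance needs a hidden direction along which the outliers move the mean by about $\sqrt\eta$. It also needs the remaining samples to be light-tailed in \emph{every} direction, since otherwise the estimator promises nothing. The second requirement is what separates hardness of estimation from hardness of detecting a heavy tail.

We obtain both properties from one exponential sum. Let $\kappa\approx1/\eta$ be a power of two, and let $H$ be a random Hermitian matrix over the field with $\kappa^2$ elements. Consider the vector of signs $\chi(x^*Hx)$, indexed by $x$, where $\chi$ is an additive character. Its normalized sum over a subspace of even dimension equals $(-\kappa)^J/\sqrt{\kappa+1}$, where $J$ is the corank of $H$ on that subspace. This is a constant of order $\sqrt\eta$, except on the event $\{J\ge1\}$, which has probability about $\eta$. That event supplies the outliers.

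We then show that, after a symmetrization, subspaces are the only source of heavy tails. A projection suppresses the subspaces that violate a given system of equations, and the $\ell_p$ norm suppresses the degenerate ones. If the system has a unique solution, exactly one subspace is left.

Fix an even integer $q\ge4$. We call a law \emph{regular} if its mean has norm at most one and its weak moments obey the Gaussian bounds
\[
\sigma_m^m\le(m-1)!!\,,\qquad m=2,4,\dots,q .
\]

\begin{thm}\label{thm:main}
Assume ETH, and fix $p\in[1,2)$, an even $q\ge4$, and $\eta\in(0,1/2]$. There is a constant $c=c(p,q,\eta)>0$ such that no randomized algorithm that draws samples from \eqref{eq:huber} and runs in time
\begin{equation}\label{eq:time}
O\bigl(\exp(c\log^{6/5}d)\bigr)
\end{equation}
achieves
\begin{equation}\label{eq:target}
\norm{\hat\mu-\mu_\star}_p\le\sqrt\eta/15
\end{equation}
with probability at least $2/3$, for all $d$, all regular laws $\mc P$ on $\ell_p^d$, and all $\mc Q$.

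More precisely, no such algorithm distinguishes the following two cases with probability at least $2/3$.
\begin{itemize}
\item[\rm(N)] The law $\mc D$ is itself regular, and its mean has norm at most $\sqrt\eta/100$.
\item[\rm(Y)] The law $\mc D$ has the form \eqref{eq:huber} with $\mc P$ regular. For some $w_\star$ with $\norm{w_\star}_*=1$, the variable $w_\star(X)$ is $\mc P$-almost surely a constant in $[\sqrt\eta/6,\sqrt\eta/3]$, while $\E_{\mc D}\,w_\star(X)^2\ge1/10$.
\end{itemize}
This remains true if $\mc D$ is supported in the ball of radius $\sqrt d$ and $\E_{\mc D}\,w(X)^4\le18\eta^{-6}$ whenever $\norm w_*\le1$.
\end{thm}

The first assertion follows from the second by comparing $\norm{\hat\mu}_p$ with $\sqrt\eta/12$.

Together with the algorithm of \cite{SCV18}, the theorem determines the best polynomial-time accuracy for regular laws on $\ell_p^d$, $1\le p<2$. It is of order $\sqrt\eta$ for every $q$, although the exponent in \eqref{eq:optimal} tends to one as $q$ grows. The contamination level is an arbitrary constant, and the number of samples is limited only by the running time. The theorem also holds for the Schatten $p$-norms with $p<2$, including the nuclear norm, because the diagonal matrices form an isometric copy of $\ell_p^d$.

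\subsection{The empirical characteristic function estimator}

Given samples $X_1,\dots,X_n$ and a parameter $r_n>0$, the estimator of \cite{Bah21} minimizes the convex function
\[
\Phi(\mu)=\sup_{\norm w_*\le r_n}r_n^{-1}\Bigl|w(\mu)-\frac1n\sum_{i=1}^n\sin w(X_i)\Bigr| .
\]
For regular laws this estimator beats $\sqrt\eta$, so it cannot be efficient.

\begin{cor}\label{cor:ecf}
Assume ETH, and fix $p\in[1,2)$ and $K\ge1$. No randomized polynomial-time algorithm, given $r_n$ and points $X_1,\dots,X_n\in\ell_p^d$, returns with probability at least $3/4$ a point $\hat\mu$ with $\Phi(\hat\mu)\le K\min\Phi$.
\end{cor}

\begin{proof}
Draw the points from a law $\mc D$ as in the second part of Theorem \ref{thm:main}, with $\mc P=\mc D$ in case (N). Regularity gives $\E_{\mc P}|w(X)|^3\le(1+3^{1/4})^3\norm w_*^3\le18\norm w_*^3$. Since $|u-\sin u|\le|u|^3/6$ and $|\sin u|\le1$, we have
\[
\Phi(\mu_\star)\le3r_n^2+\frac{2\eta}{r_n}+\Delta,\qquad
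\Delta=\sup_{\norm w_*\le r_n}r_n^{-1}\Bigl|\frac1n\sum_{i=1}^n\sin w(X_i)-\E_{\mc D}\sin w(X)\Bigr| .
\]
With independent random signs $\varepsilon_i$, symmetrization and contraction give
\[
\E\Delta\le\frac4n\,\E\Bigl\lVert\sum_i\varepsilon_iX_i\Bigr\rVert_p\le\frac{4d}{\sqrt n}.
\]
Take $r_n=\eta^{1/3}$ and $n=\lceil(48d)^2\eta^{-4/3}\rceil$. Then $\Phi(\mu_\star)\le6\eta^{2/3}$ with probability at least $11/12$. By the triangle inequality, with probability at least $2/3$,
\[
\norm{\hat\mu-\mu_\star}_p\le\Phi(\hat\mu)+\Phi(\mu_\star)\le6(K+1)\eta^{2/3}.
\]
For small $\eta$ this implies \eqref{eq:target}, which is impossible.
\end{proof}

\subsection{A tractable norm under two moments}

In every norm there are inefficient estimators that need only two moments and achieve
\begin{equation}\label{eq:subgaussian}
\norm{\hat\mu-\mu_\star}\le K\,\frac{C_n+\sigma_2\sqrt{\log(1/\delta)}}{\sqrt n},\qquad
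C_n=\frac1{\sqrt n}\E\Bigl\lVert\sum_{i=1}^n\varepsilon_i(X_i-\mu_\star)\Bigr\rVert,
\end{equation}
with probability at least $1-\delta$ on clean samples, where $K$ is an absolute constant and $\log(1/\delta)$ is at most a small multiple of $n$; see \cite{LM19,CHK20,Bah21}. Theorem \ref{thm:main} rules out efficient versions of this bound, and of \eqref{eq:optimal} with $q=2$, for the \emph{Grothendieck norm} of $d\times d$ matrices,
\[
\norm Z_{\rm Gr}=\max\Bigl\{\sum_{i,j}Z_{ij}\inp{u_i,u'_j}\ :\ u_i,u'_j\text{ are Euclidean unit vectors}\Bigr\}.
\]
This norm is tractable, as it is the value of a semidefinite program.

\begin{cor}\label{cor:norm}
Assume ETH and fix $K>0$. The following hold for the norm $\norm\cdot_{\rm Gr}$.
\begin{itemize}
\item[\rm(i)] For every sufficiently small $\eta$, no estimator that runs in time polynomial in $d$ attains the error $K\sigma_2\sqrt\eta$ with probability at least $3/4$ under \eqref{eq:huber}.
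\item[\rm(ii)] No estimator that runs in time polynomial in $n$, $d$ and $\log(1/\delta)$ attains \eqref{eq:subgaussian} on clean samples.
\end{itemize}
\end{cor}

\begin{proof}
Take $\mc D$ as in the second part of Theorem \ref{thm:main} with $p=1$, and put $Z=XX^\T$. Let $\mc P=\mc D$ in case (N), and let $\mc P'=(1-\eta^6)\mc P+\eta^6\mc D$ in both cases. By Grothendieck's inequality \cite{Pis12},
\[
\max_{\norm w_\infty,\norm{w'}_\infty\le1}w^\T Zw'\ \le\ \norm Z_{\rm Gr}\ \le\ 2\max_{\norm w_\infty,\norm{w'}_\infty\le1}w^\T Zw'
\]
for every matrix $Z$. Under both $\mc P$ and $\mc P'$ we have $\E\,w(X)^4\le(1+3^{1/4})^4+18\le47$ for $\norm w_\infty\le1$. Hence the law of $Z$ has $\sigma_2\le14$ under either of them.

In case (N), the means $\E_{\mc P}Z$ and $\E_{\mc P'}Z$ equal $\E_{\mc D}Z$. In case (Y), testing with $w=w'=w_\star$ shows that each is at distance at least $(1-\eta^6)(1/10-\eta/9)\ge1/25$ from $\E_{\mc D}Z$. The entries of $Z$ are bounded by $d$. Therefore $C_n\le d^3$, and an average of polynomially many samples is within $1/200$ of $\E_{\mc D}Z$ with probability at least $11/12$. To separate the two cases, it thus suffices to estimate $\E_{\mc P}Z$ or $\E_{\mc P'}Z$ to within $1/100$, with probability at least $3/4$, from samples of $\mc D$. This proves (i).

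For (ii), run the estimator on $n$ samples of $\mc D$, with $\log(1/\delta)=30n\eta\log(1/\eta)$. If $\eta$ is a small constant and $n$ is a large multiple of $d^6$, the bound \eqref{eq:subgaussian} for $\mc P'$ is at most $1/100$. The laws $\mc D$ and $\mc P'$ are mixtures of $\mc P$ and $\mc Q$ with weights $\eta$ and $\eta^7$ on $\mc Q$, so $\mathrm{KL}(\mc D\Vert\mc P')\le6\eta\log(1/\eta)$. The failure event has probability at most $\delta$ under samples of $\mc P'$. By data processing, its probability under samples of $\mc D$ is at most
\[
\frac{n\,\mathrm{KL}(\mc D\Vert\mc P')+\log2}{\log(1/\delta)}\le\frac14 .\qedhere
\]
\end{proof}

\subsection{The Euclidean norm}

We do not prove Theorem \ref{thm:main} for $p=2$. The assumption $p<2$ is used only to make the right-hand side of \eqref{eq:flat} below small. In the Euclidean norm, each subspace of the hidden one that respects the symmetrization gives a direction that is just as heavy, and the inliers are no longer regular.

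The proof does allow $p$ to tend to $2$. In the notation of Section \ref{sec:main}, take $s$ to be a large multiple of $\lceil t^{5/6}\rceil$. Then $\log d=O(t^{35/6})=o(M)$ and $|\mc G|\le d$ for large $t$, and the same argument excludes polynomial-time estimators for $p=2-(\log d)^{-1/7}$.

\subsection{Related work}

In the Euclidean norm, efficient estimators beat $\sqrt\eta$ when the covariance is known \cite{DKP20}, or when the moment bounds have sum-of-squares certificates \cite{HL18,KSS18}. Such certificates exist for all sub-Gaussian laws \cite{DHPT25}; see \cite{Sto26} for log-concave laws. Under a moment bound alone, the algorithms for the $2\to q$ norm in \cite{HT26} lose a power of $d$. Statistical rates in $\ell_p$ without contamination are studied in \cite{ACH26}. For general norms, \cite{CHK20} gives an estimator whose running time is polynomial in $d$ and $1/\delta$. Corollary \ref{cor:norm} shows that $1/\delta$ cannot be replaced by $\log(1/\delta)$. The relation between heavy tails and contamination that we use there is examined in \cite{CL24}.

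Most lower bounds in robust statistics concern restricted algorithms, such as statistical query algorithms \cite{DKS17}, or rest on average-case assumptions and a limited sample size \cite{BB20}. The closest work to ours is \cite{HL19}, which shows under the small-set expansion hypothesis that several natural approaches to beating $\sqrt\eta$ fail. Hardness of approximating weak moments is also known \cite{BBH12,BGG19}. These approximation results do not imply hardness of estimation, because their instances may have many unrelated heavy directions. To our knowledge, Theorem \ref{thm:main} is the first proof of the $\sqrt\eta$ barrier in an $\ell_p$ norm from a standard worst-case hypothesis.

Several ingredients of the proof have earlier sources.
\begin{itemize}
\item Our sign vectors are stabilizer states. The expansion of their moments over self-dual codes, and the Fourier self-duality \eqref{eq:selfdual}, are known in that setting \cite{NRS06,GNW21}. The purity bound in Section \ref{sec:moments} is akin to the quantum convolution arguments of \cite{BGJ23}.
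\item Proposition \ref{prop:inverse} is an inverse theorem for the Gowers $U^3$ norm. General theorems of this type appear in \cite{AD25,BDH25} and use the polynomial Freiman--Ruzsa theorem. Our symmetry assumption permits a direct proof and identifies the correlating vector.
\item The encoding of 3-SAT combines isolation \cite{VV86} with the tensor test of \cite{ALM98}, arranged in matrix form in the spirit of \cite{AW09}.
\item The use of an $\ell_p$ norm to favor flat vectors over sparse ones is familiar from the hardness of matrix norms; see \cite{BGG19}.
\end{itemize}

\section{Proofs}

We first prove the theorem, stating along the way the two propositions on which it rests.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\paragraph{From formulas to subspaces.}
Consider a 3-SAT formula with $M$ clauses. A clause states that a product $\ell_1\ell_2\ell_3$ of affine forms over $\F_2$ vanishes. Replace it by the equations $u=\ell_1\ell_2$ and $u\ell_3=0$, where $u$ is a new unknown. Then append a random number of random affine equations, as in the Valiant--Vazirani lemma \cite{VV86}. The result is a quadratic system with $O(M)$ unknowns and equations. It has no solution if the formula is unsatisfiable. Otherwise it has exactly one solution with probability $\Omega(1/M)$. By repetition and majority vote, it suffices to distinguish systems with no solution from systems with exactly one. We assume from now on that one of these two cases holds.

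Choose $t=O(M^{1/6})$ so that there are at most $(t^5-1)t$ unknowns and at most as many equations. Store the unknowns in a $t^5\times t$ matrix $A$ whose first row is fixed to $(1,0,\dots,0)$, and let $B$ be a second matrix of the same kind. Since $A_{11}=B_{11}=1$, every equation can be written as a bilinear equation in $(A,B)$. So can the requirements that $B=A$ and that the unused entries vanish. After adding trivial equations, the system reads
\begin{equation}\label{eq:system}
\sum_{j,k=1}^tA_j^\T Q_{il}^{jk}B_k=0,\qquad 1\le i\le3t^5,\quad1\le l\le t,
\end{equation}
where $A_j,B_k$ are the columns and the $Q_{il}^{jk}$ are known matrices.

Let $V=V_1\oplus V_2\oplus V_3$, where
\[
V_1=V_2=\F_2^t\oplus\F_2^{t^5},\qquad V_3=\F_2^{3t^5}\oplus(\F_2^{t\times t})^{t^3}.
\]
Its dimension $r$ is at most $8t^5$. In each $V_i$ we call the first summand the \emph{question} and the second the \emph{answer}. A point $\bigl((z,y),(z',y'),(\alpha,(R^{ljk})_{l,j,k})\bigr)\in V$ \emph{passes} if, for all $l,j,k$,
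\begin{equation}\label{eq:checks}
y_1=z_1,\qquad y'_1=z'_1,\qquad z^\T R^{ljk}z'=\sum_i\alpha_i\,y^\T Q_{il}^{jk}y',\qquad\sum_{j',k'}(R^{lj'k'})_{j'k'}=0 .
\end{equation}
A subspace $U\subseteq V$ is \emph{split} if $U=U_1\oplus U_2\oplus U_3$ with $U_i\subseteq V_i$. A split subspace is \emph{valid} if all its points pass. It is a \emph{graph} if each $U_i$ is the graph of a linear map from all questions to answers.

Each condition in \eqref{eq:checks} is linear or trilinear, and a nonzero trilinear form over $\F_2$ is nonzero on at least $1/8$ of its arguments. Hence at most $7/8$ of the points of an invalid split subspace pass.

A graph has the form $y=Az$, $y'=Bz'$, $R=R(\alpha)$. The first two conditions in \eqref{eq:checks} fix the first rows of $A$ and $B$. The third forces $R^{ljk}(\alpha)=\sum_i\alpha_iA^\T Q_{il}^{jk}B$, and the fourth then becomes \eqref{eq:system}. Thus \emph{valid graphs correspond bijectively to solutions}.

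\paragraph{The normed space.}
Let $\kappa$ be the power of two with $1+1/\eta\le\kappa<2+2/\eta$. Let $s$ be a multiple of $4\log_2\kappa$, to be chosen in terms of $p,q,\eta$ only. Put $\Omega=V^s$, viewed as the set of binary $r\times s$ matrices, and let $d=|\Omega|=2^{rs}$. We write $\inp{a,b}=\tr(a^\T b)$ on $\Omega$, and use the standard inner product on $\R^\Omega$.

The group $\mc G=\GL_s(\F_2)^3$ acts on $\Omega$ by multiplying the three blocks of rows on the right. We call $v\in\R^\Omega$ \emph{invariant} if it is constant on the orbits. For a split subspace $U$, the unit vector
\[
\psi_U=|U|^{-s/2}\,\mathbf 1_{U^s}
\]
is invariant. For $U\ne U'$ we have
\begin{equation}\label{eq:overlap}
0\le\inp{\psi_U,\psi_{U'}}=\Bigl(\frac{|U\cap U'|^2}{|U|\,|U'|}\Bigr)^{s/2}\le2^{-s/2}.
\end{equation}
Let $\mc A$ be the union of the sets $U^s$ over all valid $U$. Let $\Pi$ be the orthogonal projection onto the invariant vectors supported on $\mc A$. It averages over $\mc G$ and then multiplies by $\mathbf 1_{\mc A}$.

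Let $\mc F$ be the orthogonal Walsh--Hadamard transform of $\R^\Omega$ in the answer coordinates only, and define
\[
\norm v=d^{1/2-1/p}\norm{\mc Fv}_p .
\]
This space is isometric to $\ell_p^d$. H\"older's inequality gives $\norm v\le\norm v_2\le\norm v_*$.

For a split $U$, let $U_0$ be its projection to the questions and $U_\infty$ its intersection with the answers. The vector $\mc F\psi_U$ has constant modulus on $U_0^s\times(U_\infty^\perp)^s$ and vanishes elsewhere. If $U$ is a graph, this set is all of $\Omega$, and $\norm{\psi_U}_*=1$. Otherwise the set has at most $2^{-s}d$ points, so
\begin{equation}\label{eq:flat}
\norm{\psi_U}\le2^{-s(1/p-1/2)}.
\end{equation}
If $U$ is valid, then $\Pi\psi_U=\psi_U$. If $U$ is invalid, then $\norm{\Pi\psi_U}_2^2\le(7/8)^s$, because every column of a matrix in $\mc A$ passes. Therefore, unless $U$ is a valid graph,
\begin{equation}\label{eq:filter}
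\norm{\Pi\psi_U}\le\tau:=\max\bigl\{(7/8)^{s/2},\,2^{-s(1/p-1/2)}\bigr\}.
\end{equation}

\paragraph{The random vector.}
Let $\K\subset\F\subset\LL$ be the fields with $\kappa$, $\kappa^2$ and $2^s$ elements. Write $\bar c=c^\kappa$ for $c\in\F$, and $\chi(a)=(-1)^{\Tr a}$ for $a\in\K$, where $\Tr$ is the trace to $\F_2$. Identifying each row of a matrix with an element of $\LL$ makes $\Omega$ a vector space over $\F$. Fix a basis, so that $\Omega=\F^N$. Multiplication by a nonzero scalar belongs to $\mc G$. Each $U^s$ is a subspace over $\LL$, and its dimension over $\F$ is even because $[\LL:\F]$ is even.

Let $H$ be a uniformly random Hermitian $N\times N$ matrix over $\F$, and define
\begin{equation}\label{eq:X}
Y(x)=\frac{\chi(x^*Hx)}{\sqrt{\kappa+1}}\quad(x\in\Omega),\qquad X=\frac13\,\Pi Y .
\end{equation}
Our law $\mc D$ is the law of $X$. To control its moments, define for $v\in\R^\Omega$ and $a,b\in\Omega$
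\[
\Xi_v(a,b)=\sum_xv(x)v(x+a)(-1)^{\inp{b,x}},\qquad\beta(v)=\frac1d\sum_{a,b}\Xi_v(a,b)^4 .
\]
Up to normalization, $\beta(v)^{1/8}$ is the Gowers $U^3$ norm. It is homogeneous of degree one. The first proposition says that a direction can be heavy only if $\beta$ is large.

\begin{prop}\label{prop:moments}
Let $v$ be invariant with $\norm v_2\le1$. For every even $m\ge2$,
\[
\E\inp{v,Y}^m\le(m-1)!!+C(\kappa,m)\,\beta(v)^{1/8},
\]
where $C(\kappa,m)$ depends only on $\kappa$ and $m$. Moreover, $\E\inp{v,Y}^2\ge\norm v_2^2-v(0)^2$ and $\E\inp{v,Y}^4\le2\kappa^6$.
\end{prop}

The second says that $\beta$ can be large only because of a subspace.

\begin{prop}\label{prop:inverse}
For every $\gamma\in(0,1]$ there is an integer $s_0$, independent of $V$, such that the following holds whenever $s_0$ divides $s$. If $v$ is invariant, $\norm v_2\le1$ and $\beta(v)\ge\gamma$, then $|\inp{v,\psi_U}|\ge\gamma^4/200$ for some split subspace $U$.
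\end{prop}

Choose $\gamma\in(0,1]$ so that $C(\kappa,m)\gamma^{1/8}\le1/10$ for all even $m\le q$. Then choose $s$ divisible by $s_0$ and by $4\log_2\kappa$, and so large that $\tau<\gamma^4/400$. This is possible because $p<2$. By the two propositions, every invariant $v$ with $\norm v_2\le1$ satisfies
\begin{equation}\label{eq:light}
\max_{U\text{ split}}|\inp{v,\psi_U}|\le2\tau\quad\Longrightarrow\quad\E\inp{v,Y}^m\le1.1\,(m-1)!!\quad\text{for even }m\le q .
\end{equation}

In what follows, $w$ is any vector with $\norm w_*\le1$. Then $\norm w_2\le1$ and $w(X)=\inp{\Pi w,Y}/3$. The two side conditions of the theorem hold, since $\norm X\le\norm Y_2\le\sqrt d$ and, as $\kappa\le3/\eta$,
\[
\E\,w(X)^4\le2\kappa^6/81\le18\eta^{-6}.
\]

\paragraph{Systems with no solution.}
There is no valid graph, so \eqref{eq:filter} gives $|\inp{\Pi w,\psi_U}|\le\norm{\Pi\psi_U}\le\tau$ for every split $U$. By \eqref{eq:light} and Minkowski's inequality,
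\[
\E\,w(X-\E X)^m\le(2/3)^m\cdot1.1\,(m-1)!!\le(m-1)!!
\]
for even $m\le q$. For $x\ne0$ the value $x^*Hx$ is uniform on $\K$, so $\E Y=\psi_{\{0\}}/\sqrt{\kappa+1}$. Hence $\norm{\E X}\le\tau\sqrt\eta\le\sqrt\eta/100$, and case (N) holds.

\paragraph{Systems with one solution.}
Let $U_\star$ be the unique valid graph, and put $w_\star=\psi_{U_\star}$. Then $\Pi w_\star=w_\star$ and $\norm{w_\star}_*=1$. The restriction of $H$ to $U_\star^s$ is a uniformly random Hermitian form on a space of even dimension $N_\star$. Let $J$ be its corank.

A Hermitian form over a finite field has an orthogonal basis. The map $c\mapsto c\bar c$ takes each nonzero value in $\K$ exactly $\kappa+1$ times, so $\sum_{c\in\F}\chi(ac\bar c)$ equals $-\kappa$ for $a\in\K\setminus\{0\}$, and $\kappa^2$ for $a=0$. Consequently,
\begin{equation}\label{eq:gauss}
\inp{w_\star,Y}=\frac{(-\kappa)^{N_\star-J}\kappa^{2J}}{\kappa^{N_\star}\sqrt{\kappa+1}}=\frac{(-\kappa)^J}{\sqrt{\kappa+1}} .
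\end{equation}
A fixed nonzero vector lies in the kernel of the restricted form with probability $\kappa^{1-2N_\star}$. A union bound over lines gives
\[
\P(J\ge1)\le\frac{\kappa^{2N_\star}-1}{\kappa^2-1}\,\kappa^{1-2N_\star}\le\frac1{\kappa-1}\le\eta .
\]
Let $\mc P$ be the law of $X$ conditional on $J=0$. Then $\mc D\ge(1-\eta)\mc P$, so \eqref{eq:huber} holds for some $\mc Q$. Under $\mc P$ we have $w_\star(X)=1/(3\sqrt{\kappa+1})$. This lies in $[\sqrt\eta/5.7,\sqrt\eta/3]$, because $1/\eta\le\kappa+1\le3.5/\eta$. Proposition \ref{prop:moments} also gives $\E_{\mc D}\,w_\star(X)^2\ge(1-2^{-s})/9\ge0.11$.

It remains to check that $\mc P$ is regular. Write $\Pi w=\lambda w_\star+v$ with $v\perp w_\star$. Then $|\lambda|\le1$, and $v$ is invariant with $\norm v_2\le1$. For a split $U\ne U_\star$, \eqref{eq:filter} and \eqref{eq:overlap} give
\[
|\inp{v,\psi_U}|\le\tau+2^{-s/2}\le2\tau,
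\]
while $\inp{v,\psi_{U_\star}}=0$. Thus \eqref{eq:light} applies to $v$. On the event $\{J=0\}$, which has probability at least $1/2$, the term $\lambda\inp{w_\star,Y}$ is constant by \eqref{eq:gauss}. Hence, for even $m\le q$,
\[
\E_{\mc P}\,w(X-\mu_\star)^m\le(2/3)^m\,\E\bigl(\inp{v,Y}^m\mid J=0\bigr)\le(2/3)^m\cdot2.2\,(m-1)!!\le(m-1)!!\,.
\]
Likewise $|w(\mu_\star)|\le(1+\sqrt{2.2})/3\le1$. So case (Y) holds.

\paragraph{Running time.}
To decide whether $x\in\mc A$, check \eqref{eq:checks} on the smallest split subspace that contains the columns of $x$. The group $\mc G$ has constant size. Hence a sample of $X$, written in the coordinates $d^{1/2-1/p}\mc FX$ of $\ell_p^d$, can be generated in time $d^{O(1)}$ without knowing a solution. This sample is a fixed real multiple of a rational vector. We may round that multiple down by at most one percent to make it rational, since the lower bounds above leave room for this.

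Finally, $\log d\le8st^5=O(sM^{5/6})$. An algorithm that separates (N) from (Y) in time \eqref{eq:time} would therefore decide 3-SAT in time
\[
\exp\bigl(O(cs^{6/5}M)+O(sM^{5/6})\bigr).
\]
For a sufficiently small $c$ this contradicts ETH.\qed

\subsection{Proof of Proposition \ref{prop:moments}}\label{sec:moments}

By homogeneity we may assume $\norm v_2=1$, so that $|\Xi_v|\le1$. Write $m=2k$. For a nonzero Hermitian matrix $S$, the map $H\mapsto\tr(HS)$ is a nonzero $\K$-linear form, and so $\E\chi(\tr(HS))=0$. Expanding the power gives
\begin{equation}\label{eq:expand}
(\kappa+1)^k\,\E\inp{v,Y}^m=\sum_{x_1x_1^*+\dots+x_mx_m^*=0}v(x_1)\cdots v(x_m).
\end{equation}
For $m=2$ the constraint says that $x_2=cx_1$ with $c\bar c=1$. There are $\kappa+1$ such scalars, and $v(cx)=v(x)$. This proves the lower bound on the second moment.

In general, the constraint says that the rows of the matrix $(x_1,\dots,x_m)$ span an \emph{isotropic} subspace of $\F^m$, that is, one on which the form $\sum_iu_i\bar u'_i$ vanishes identically. By Witt's theorem, all maximal isotropic subspaces have dimension $k$. For an isotropic $C$, let $\Lambda_C(v)$ be the sum of $v(x_1)\cdots v(x_m)$ over the matrices whose rows lie in $C$.

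Suppose first that $\dim C=k$. After reordering the coordinates, $C=\{(u,uO):u\in\F^k\}$, where $OO^*=I$ because the characteristic is two. Put $y_j=\sum_{i\le k}O_{ij}x_i$ and $\Psi(x_1,\dots,x_k)=\prod_{j\le k}v(y_j)$. Then $\Psi$ is a unit vector and $\Lambda_C(v)=\inp{v^{\otimes k},\Psi}$. Applying this to $|v|$ gives $\Lambda_C(|v|)\le1$. The space $\F^4$ has at most $2\kappa^8$ two-dimensional subspaces, so the bound on the fourth moment follows. We now distinguish three cases.

\emph{Case 1: $\dim C=k$, and each row of $O$ has one nonzero entry.} Such a subspace is specified by a perfect matching of the $m$ coordinates, together with a scalar $c$ with $c\bar c=1$ for each pair. There are $(m-1)!!\,(\kappa+1)^k$ of them. By invariance, each has $\Lambda_C(v)=1$.

\emph{Case 2: $\dim C=k$, and some row of $O$ has at least two nonzero entries.} Say it is the first row, and let
\[
\rho(x,x')=\sum_{x_2,\dots,x_k}\Psi(x,x_2,\dots,x_k)\Psi(x',x_2,\dots,x_k).
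\]
By Cauchy--Schwarz, $\Lambda_C(v)^2\le\inp{v,\rho v}\le\norm\rho_{\rm F}$, where $\norm\cdot_{\rm F}$ is the Frobenius norm. Shifting $x_1$ by $a$ shifts each $y_j$ by $O_{1j}a$. Also $x_1=\sum_j\bar O_{1j}y_j$, so $\inp{b,x_1}=\sum_j\inp{b_j,y_j}$, where $b\mapsto b_j$ is the transpose of multiplication by $\bar O_{1j}$. Changing variables to $y_1,\dots,y_k$ gives
\[
\sum_x\rho(x,x+a)(-1)^{\inp{b,x}}=\prod_{j=1}^k\Xi_v(O_{1j}a,b_j).
\]
The map $(a,b)\mapsto(O_{1j}a,b_j)$ is a bijection whenever $O_{1j}\ne0$. Keep two such factors and bound the others by one. Parseval's identity and Cauchy--Schwarz then give
\[
\norm\rho_{\rm F}^2=\frac1d\sum_{a,b}\prod_{j=1}^k\Xi_v(O_{1j}a,b_j)^2\le\beta(v).
\]
Thus $|\Lambda_C(v)|\le\min\{1,\beta(v)^{1/4}\}\le\beta(v)^{1/8}$.

\emph{Case 3: $\dim C<k$.} Extend $C$ to a maximal isotropic subspace, written as above. If the rows lie in $C$, then $x_1,\dots,x_k$ satisfy a fixed nontrivial linear relation. Independent samples from the distribution $v^2$ satisfy this relation with probability at most $\norm v_\infty^2$. So Cauchy--Schwarz gives $\Lambda_C(|v|)\le\norm v_\infty$. This is at most $\beta(v)^{1/8}$, because
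\[
\beta(v)\ge\frac1d\sum_b\Xi_v(0,b)^4\ge\Bigl(\frac1d\sum_b\Xi_v(0,b)^2\Bigr)^2=\Bigl(\sum_xv(x)^4\Bigr)^2\ge\norm v_\infty^8 .
\]

Let $\mc N$ be the number of subspaces of $\F^m$. A term of \eqref{eq:expand} whose rows span a space of dimension $k$ occurs exactly once in $\sum_{\dim C=k}\Lambda_C(v)$. Any other term occurs at most $\mc N$ times. By Case 3, the two sums differ by at most $\mc N^2\beta(v)^{1/8}$. Cases 1 and 2 now give the claim with $C(\kappa,m)=2\mc N^2$.\qed

\subsection{Proof of Proposition \ref{prop:inverse}}

We show that a \emph{unit} invariant vector with $\beta(v)\ge\gamma$ has $|\inp{v,\psi_U}|\ge\gamma^3/200$ for some split $U$. We will also see that $\beta\le1$ on unit vectors. The general case follows by normalizing $v$, since then $\norm v_2\ge\gamma^{1/8}\ge\gamma$.

Invariance enters through the following bound, which is proved in Section \ref{sec:kloosterman}.

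\begin{lem}\label{lem:kloosterman}
Let $g$ be uniform on $\GL_s(\F_2)$, and let $P,P'$ be binary $s\times s$ matrices that are not both zero. Then
\[
\bigl|\E(-1)^{\tr(Pg)+\tr(P'g^{-1})}\bigr|\le\epsilon:=8\cdot2^{-s/2}.
\]
\end{lem}

Put $\theta=\gamma^3/32$, and fix an integer $k$ with $1.001^k\ge32/\theta^2$. Let $s_0$ be a multiple of $2k$ so large that $\epsilon\le(\gamma/8)^{2k}$ for $s\ge s_0$. In particular, $\epsilon\le\gamma/8$ and $\epsilon\le\theta^2/32$.

\paragraph{A random subspace.}
Let $W=V\oplus V$ and $D=|V|$, so that $d=D^s$. We view $\xi=(a,b)\in\Omega^2$ as a tuple of $s$ columns in $W$, and put $f(\xi)=\Xi_v(a,b)^2\in[0,1]$. Then
\begin{equation}\label{eq:selfdual}
f(a,b)=\frac1d\sum_{a',b'}f(a',b')(-1)^{\inp{a,b'}+\inp{b,a'}},
\end{equation}
because both sides equal $\sum_{x,a'}v(x)v(x+a)v(x+a')v(x+a+a')(-1)^{\inp{b,a'}}$. Taking $a=b=0$ shows that $f/d$ is a probability distribution. In particular, $\beta(v)=d^{-1}\sum f^2\le1$.

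Draw $(a',b')$ from this distribution. With subscripts denoting the three blocks of rows, define the random subspace
\[
S=\bigl\{(u,u')\in W\ :\ (b'_i)^\T u_i=0\text{ and }(a'_i)^\T u'_i=0\text{ for }i=1,2,3\bigr\}.
\]
It is a direct sum of two split subspaces of $V$. For a set or a tuple $T$ of points of $W$, let $h(T)=\P(T\subseteq S)$.

Since $v$ is invariant, $f$ is unchanged when each $(a_i,b_i)$ is replaced by $(a_ig_i,b_ig_i^{-\T})$, for $g\in\mc G$. The exponent in \eqref{eq:selfdual} then becomes
\[
\sum_{i=1}^3\tr\bigl((b'_i)^\T a_ig_i\bigr)+\tr\bigl(b_i^\T a'_ig_i^{-1}\bigr).
\]
The six coefficient matrices vanish exactly when all columns of $\xi$ lie in $S$. Averaging over $g$ and using Lemma \ref{lem:kloosterman}, we get
\begin{equation}\label{eq:fh}
|f(\xi)-h(\xi)|\le\epsilon\qquad\text{for all }\xi\in W^s .
\end{equation}

For $j\le s$ and $x,x'\in V^j$, let $\rho_j(x,x')=\sum_{y\in V^{s-j}}v(x,y)v(x',y)$. This matrix is positive semidefinite with trace one. Padding tuples with zero columns, Parseval's identity gives $\sum_{\xi\in W^j}f(\xi,0)=D^j\norm{\rho_j}_{\rm F}^2\le D^j$. By \eqref{eq:fh}, for every $T\subseteq W$,
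\begin{equation}\label{eq:count}
\E|T\cap S|^j=\sum_{\xi\in T^j}h(\xi)\le D^j+\epsilon|T|^j .
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
\E|T\cap S|^j\le2D^j\qquad\text{if }|T|\le8D/\gamma\text{ and }j\le2k .
\end{equation}

\paragraph{A set that is often almost contained in $S$.}
Let $T_0=\{u\in W:h(u)\ge\gamma/4\}$. By \eqref{eq:count} with $j=1$, we have $|T_0|\le8D/\gamma$.

Since $\sum f^2\ge\gamma d$ and $\sum f=d$, at least $\gamma d/2$ tuples $\xi\in W^s$ have $f(\xi)\ge\gamma/2$. Cut each of them into $s/k$ tuples of length $k$. By \eqref{eq:fh}, every piece belongs to
\[
\mc T=\{\xi\in W^k:h(\xi)\ge\gamma/4\}\subseteq T_0^k .
\]
Hence $|\mc T|^{s/k}\ge\gamma D^s/2$, and so $|\mc T|\ge\gamma D^k/2$.

Let $S'$ be an independent copy of $S$, and put $Z=|T_0\cap S\cap S'|/D$. Then
\[
\E Z^k=D^{-k}\sum_{\xi\in T_0^k}h(\xi)^2\ge\theta,
\]
and $\E Z^{2k}\le2$ by \eqref{eq:upper}. Since $0.999^k\le\theta/2$, the Paley--Zygmund inequality gives $\P(Z\ge0.999)\ge\theta^2/8$. By \eqref{eq:upper} and Markov's inequality, $\P(|T_0\cap S'|>1.001D)\le\theta^2/16$. We can therefore fix a value of $S'$ for which $T=T_0\cap S'$ has at most $1.001D$ points and the event
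\[
\mc E=\{|T\cap S|\ge0.999D\}
\]
has probability at least $\theta^2/16$.

\paragraph{From the set to a subspace.}
For $\lambda\ge0$, let $B_\lambda=\{u\in W:\P(u\notin S\mid\mc E)\le\lambda\}$, and put $B=B_{0.05}$. On $\mc E$ we have $|T\setminus S|\le0.002D$. Hence $|T\setminus B|\le0.04D$, and $|B|\ge0.95D$. As $S$ is a subspace, $0\in B$ and $B+B\subseteq B_{0.1}$.

If $T'\subseteq B_{0.1}$ has at most $2D$ points, Jensen's inequality and \eqref{eq:upper} give
\[
\frac{\theta^2}{16}\,(0.9|T'|)^k\le\E|T'\cap S|^k\le2D^k,
\]
so $|T'|\le1.001D/0.9<1.12D$. It follows that $|B+B|\le|B_{0.1}|<1.12D<\frac32|B|$.

Freiman's classical argument now shows that $L=B+B$ is a subspace. Indeed, for $u=u_1+u_2$ with $u_1,u_2\in B$,
\[
|B\cap(B+u)|=|(B+u_1)\cap(B+u_2)|\ge2|B|-|L|>|B|/2 .
\]
So for any $u,u'\in L$ the sets $B+u$ and $B+u'$ meet, which means that $u+u'\in L$.

The size of $L$ is a power of two between $0.95D$ and $1.12D$, so $|L|=D$. On $\mc E$, the subspace $S\cap L$ contains $S\cap T\cap B$, which has more than $D/2$ points. Thus $L\subseteq S$ on $\mc E$, and $h(L)\ge\theta^2/16$.

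We also get $L\subseteq B_0\subseteq B\subseteq L$. So $L=B_0$ is the intersection of the values that $S$ takes on $\mc E$ with positive probability. It is therefore a direct sum of two split subspaces. Write $L=U\oplus\bar U^\perp$, where $U$ and $\bar U$ are split. Since $|L|=D$, we have $|U|=|\bar U|$.

\paragraph{Identifying the vector.}
By \eqref{eq:fh}, the average of $f$ over $L^s$ is at least $\theta^2/32$. Expanding this average gives
\begin{equation}\label{eq:average}
\frac{\theta^2}{32}\le|U|^{-s}\sum_{x\in\Omega}\ \sum_{a\in U^s}\ \sum_{a'\in\bar U^s}v(x)v(x+a)v(x+a')v(x+a+a').
\end{equation}
Each term is at most half of $v(x)^2v(x+a+a')^2+v(x+a)^2v(x+a')^2$. Each value of $a+a'$ has $|U\cap\bar U|^s$ representations. So the right-hand side is at most $(|U\cap\bar U|/|U|)^s$. Since $2^{-s}<\theta^2/32$, this forces $\bar U=U$.

For each coset $x_0+U^s$, with a fixed representative $x_0$, and each character $\omega$ of $U^s$, define $\phi$ by $\phi(x_0+a)=|U|^{-s/2}\omega(a)$ for $a\in U^s$, and $\phi=0$ off the coset. These vectors form an orthonormal basis of $\R^\Omega$. By orthogonality of characters, the right-hand side of \eqref{eq:average} equals $\sum_\phi\inp{v,\phi}^4$. Hence $\inp{v,\phi}^2\ge\theta^2/32$ for some $\phi$.

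The group $\mc G$ permutes this basis up to signs. A coset and a character are described by six binary matrices with $s$ columns, on which $\mc G$ acts by right multiplication by $g_i$ or $g_i^{-\T}$. If one of these matrices is nonzero, the orbit has at least $2^s-1$ elements. Invariance of $v$ would then give $\inp{v,\phi}^2\le1/(2^s-1)<\theta^2/32$. So the coset and the character are both trivial, and $\phi=\psi_U$. We conclude that $|\inp{v,\psi_U}|\ge\theta/\sqrt{32}\ge\gamma^3/200$.\qed

\subsection{Proof of Lemma \ref{lem:kloosterman}}\label{sec:kloosterman}

Replacing $g$ by $g^{-1}$ if necessary, we may assume $P\ne0$. Let $\varphi(P)=\E(-1)^{\tr(Pg)}$. Parseval's identity gives $\sum_P\varphi(P)^2=2^{s^2}/|\GL_s(\F_2)|<4$. The function $\varphi$ is constant on the orbit $P\cdot\GL_s(\F_2)$, which has at least $2^s-1$ elements. Hence $|\varphi(P)|\le2(2^s-1)^{-1/2}$ for every $P\ne0$.

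View the field $\LL$ as an algebra of binary $s\times s$ matrices. Replace $g$ by $gc$, where $c$ is independent of $g$ and uniform on $\LL\setminus\{0\}$. For fixed $g$, there are $\lambda,\lambda'\in\LL$ such that $\tr(Pgc)=\Tr(\lambda c)$ and $\tr(P'c^{-1}g^{-1})=\Tr(\lambda'c^{-1})$ for all $c$. Here
\[
\P(\lambda=0)=2^{-s}\sum_{c\in\LL}\varphi(cP)\le2^{-s}+2(2^s-1)^{-1/2}.
\]
If $\lambda\ne0$, the Weil bound for Kloosterman sums \cite[Theorem 5.45]{LN97} states that
\[
\Bigl|\sum_{c\in\LL\setminus\{0\}}(-1)^{\Tr(\lambda c+\lambda'c^{-1})}\Bigr|\le2\cdot2^{s/2}.
\]
The expectation in the lemma is therefore at most
\[
2^{-s}+\frac2{\sqrt{2^s-1}}+\frac{2\cdot2^{s/2}}{2^s-1}\le8\cdot2^{-s/2}
\]
in absolute value.\qed

\end{document}
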